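\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sH}{\mathsf H}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp decay of the environment viewed by the particle]{Sharp decay of the environment viewed by the particle, without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the random walk on $\Z^d$ among i.i.d.\ conductances bounded from below, we show that the variance of a local square integrable function of the environment viewed by the particle decays at rate $t^{-d/2}$, in every dimension and whatever the upper tail of the conductances. This proves a conjecture of de Buyer and Mourrat. We also compute the limit of the rescaled variance and obtain a central limit theorem.
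\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast the environment seen by a random walk among independent conductances relaxes to equilibrium. Background on the model can be found in \cite{Bi11}. We begin with the setting and the two main results.

Let $d\ge1$ and let $\mathbb B^d$ be the set of nearest-neighbor edges of $\Z^d$. Fix a probability measure $\mu$ on $[1,\infty)$. Under $\P$, the \emph{conductances} $\omega=(\omega_b)_{b\in\mathbb B^d}$ are independent with law $\mu$. Given $\omega$, the walk $(X_t)_{t\ge0}$ crosses each edge $b$ adjacent to its position at rate $\omega_b$. Almost surely it does not explode \cite{BD10,Mo11}, and its transition kernel $p_t(x,y)$ is symmetric. With $(\theta_x\omega)_b:=\omega_{b+x}$, the \emph{environment viewed by the particle} is the process $(\theta_{X_t}\omega)_{t\ge0}$, for which $\P$ is a reversible measure. Its semigroup is
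\[
f_t(\omega):=\sum_{x\in\Z^d}p_t(0,x)f(\theta_x\omega),\qquad f\in L^2(\P).
\]
We call $f$ \emph{local, supported in $A$}, if $A$ is a finite non-empty set of edges and $f$ is a function of $(\omega_b)_{b\in A}$. We always write $N:=|A|$.

\begin{thm}\label{t.bound}
Let $d\ge1$ and let $\mu$ be any probability measure on $[1,\infty)$. There is a constant $C=C(d,\mu)$ such that, for every local $f\in L^2(\P)$ supported in $A$ with $\E[f]=0$,
\begin{equation}\label{e.main}
\E[f_t^2]\le C\,N(1+\log N)^d\,\frac{\E[f^2]}{t^{d/2}}\qquad\forall t>0.
\end{equation}
The factor $(1+\log N)^d$ can be removed in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ is the set of edges of a cube;
\item[(ii)] $\E[f^2]$ is replaced by $\|f\|_{L^\infty}^2$;
\item[(iii)] $\mu$ has a finite second moment.
\end{enumerate}
\end{thm}

To state the second result, recall that there is a deterministic $\bar a\in(0,\infty)$ such that, for almost every $\omega$ and the walk started at $0$,
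\begin{equation}\label{e.clt}
X_t/\sqrt t\ \text{ converges in law to }\ \mathcal N(0,2\bar a\,\mathrm{Id}).
\end{equation}
For $d\ge2$ this is contained in \cite[Theorem 1.1(a)]{BD10}. The classical case $d=1$ is recalled in the proof of Lemma \ref{l.llt}. Let $\bar p_t$ be the transition kernel of the walk whose conductances all equal $\bar a$, and set
\[
\bar f_t:=\sum_{x}\bar p_t(0,x)\,f\circ\theta_x,\qquad \sigma^2(f):=\sum_x\E[f\cdot f\circ\theta_x].
\]
The last sum has finitely many non-zero terms when $f$ is local and centered.

\begin{thm}\label{t.asymp}
Let $d\ge1$ and let $\mu$ be any probability measure on $[1,\infty)$. For every local $f\in L^2(\P)$ with $\E[f]=0$,
\begin{equation}\label{e.approx}
\lim_{t\to\infty}t^{d/2}\,\E\big[(f_t-\bar f_t)^2\big]=0.
\end{equation}
Moreover,
\begin{equation}\label{e.limit}
\lim_{t\to\infty}t^{d/2}\,\E[f_t^2]=\frac{\sigma^2(f)}{(8\pi\bar a)^{d/2}},
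\end{equation}
and $t^{d/4}f_t$ converges in law under $\P$ to a centered Gaussian variable with this variance.
\end{thm}

We now compare these statements with earlier work.

The closest result is that of de Buyer and Mourrat \cite{BM15}. They obtain the bound $CN^2\,\E[f^2]\,t^{-d/2}$ when $d\ge3$ and $\mu$ has a finite second moment, and they conjecture that the moment condition is superfluous. Theorem \ref{t.bound} proves this conjecture, covers all dimensions, and lowers the power of $N$ from $2$ to $1$. For an arbitrary $\mu$, the best rates we know of are those of Mourrat \cite{Mo11}, which involve a stronger norm of $f$. They are $t^{-1/2}$ for $d=1$, $t^{-1}\log t$ for $d=2$, $t^{-1}$ for $3\le d\le6$ and $t^{2-d/2}$ for $d\ge7$.

For uniformly elliptic conductances, optimal decay estimates go back to Gloria, Neukamm and Otto \cite{GNO15}. Later extensions keep a restriction on large conductances. Giunti and Mourrat \cite{GiM18} take $d\ge3$ and conductances bounded from above. Andres and Neukamm \cite{AN19} (functions in divergence form, $d\ge3$) and Gloria and Qi \cite{GQ26} (correctors) require high moments of $\omega_b$ and $1/\omega_b$. These three papers allow small conductances, which we do not.

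Asymptotics of the form \eqref{e.limit} were proved for the zero-range process in \cite{JLQY99} and for non-gradient exclusion processes in \cite{GY25}. We have not found Theorem \ref{t.asymp} in the literature on random conductances, even for bounded ones. It implies that the power of $t$ and the power of $N$ in \eqref{e.main} are both optimal (Section \ref{s.opt}).

\smallskip

Like \cite{GO11,GNO15,BM15}, we control the variance through the effect of changing one conductance. We work with powers of the resolvent, as in \cite{GlM12}, and borrow from \cite{Mo11} the comparison of resolvents with the simple random walk. Three further ingredients enter. First, together with an edge we resample the whole cluster of large conductances attached to it. The current inside the cluster is bounded in terms of its boundary, where conductances are small, and the finite energy argument of percolation theory pays for the resampling. Second, a variant of the Efron--Stein inequality uses orthogonality for the terms close to the edge, and saves a factor $N$. Third, in dimension two a discrete Courant--Lebesgue argument gains a logarithm for the potential of a dipole, which exactly offsets the divergence of the Green function.

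\smallskip

After fixing notation, we prove \eqref{e.main} in Section \ref{s.bound} and Theorem \ref{t.asymp} in Section \ref{s.asymp}. In both sections the main argument comes first, followed by the lemmas it uses. Section \ref{s.rem} treats cases (i)--(iii) and discusses optimality.

\subsection{Notations}

The norms $\|\cdot\|_p$ and the product $\langle\cdot,\cdot\rangle$ are those of $\ell^p(\Z^d)$ and $\ell^2(\Z^d)$, and $|x|$ is the graph distance from $0$ to $x$. The distance between two sets of edges is the graph distance between their sets of endpoints. Let $\mathbf e_1,\dots,\mathbf e_d$ be the canonical basis. For $b=\{x,x+\mathbf e_i\}$ we set $\chi_b:=\delta_{x+\mathbf e_i}-\delta_x$ and $\nabla w(b):=\langle\chi_b,w\rangle$. Let
\[
Hw(x):=\sum_{y\sim x}\omega_{\{x,y\}}(w(x)-w(y)),\qquad
\cE(v,w):=\sum_b\omega_b\nabla v(b)\nabla w(b),
\]
and $\cE(w):=\cE(w,w)$. We also write $H$ for the self-adjoint operator on $\ell^2(\Z^d)$ associated with the closure of $\cE$ from finitely supported functions, so that $p_t$ is the kernel of $\ee^{-tH}$. For $\lambda\in(0,1/4]$ let $G=G_\lambda:=(\lambda+H)^{-1}$. The kernel of $G^n$ is
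\begin{equation}\label{e.kernel}
G^n(x,y)=\frac1{(n-1)!}\int_0^\infty t^{n-1}\ee^{-\lambda t}p_t(x,y)\,dt .
\end{equation}
Its rows sum to $\lambda^{-n}$, so $G^n$ also acts on bounded functions.

Put $F(x):=f(\theta_x\omega)$. Let $\sH$ be the non-negative self-adjoint operator on $L^2(\P)$ such that $f_t=\ee^{-t\sH}f$, and let $\nu$ be its spectral measure with respect to $f$. Then $(\lambda+\sH)^{-n}f=G^nF(0)$. With $L:=\log(1/\lambda)\ge1$, define for integers $n\ge0$
\[
I_n:=\int\frac{\nu(dr)}{(\lambda+r)^n},\qquad
\gamma_n:=\begin{cases}1&\text{if }n<d/2,\\ L&\text{if }n=d/2,\\ \lambda^{d/2-n}&\text{if }n>d/2.\end{cases}
\]
The sequence $(\gamma_n)$ is non-decreasing. Throughout, $k:=\lfloor d/4\rfloor+1$. Since $2k-2\le d/2\le 2k-\frac12$,
\begin{equation}\label{e.gamma}
\gamma_{2k-2}\le L,\qquad \gamma_{2k}=\lambda^{d/2-2k}\ge\lambda^{-1/2},\qquad \gamma_{2k-1}\le L\lambda^{1/2}\gamma_{2k}.
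\end{equation}

Fix $K\ge1$ so large that
\begin{equation}\label{e.q}
q:=\mu((K,\infty))\le \ee^{-14}(4d)^{-2}.
\end{equation}
An edge $b$ is \emph{high} if $\omega_b>K$, and \emph{low} otherwise. Recall that at most $(4d)^{2n}$ connected sets of $n$ edges contain a given edge. We write $\Var_e$ for the variance conditionally on $(\omega_b)_{b\ne e}$. Statements about the environment are meant almost surely.

\section{Variance decay for arbitrary upper tails: proof of Theorem \ref{t.bound}}\label{s.bound}

We bound $I_{2k}$, which is the variance of $G^kF(0)$. For each edge $e$, the values $F(x)$ that depend on conductances near $e$ are set aside and treated by orthogonality. What remains depends on $\omega_e$ only through the resolvent, and is estimated by resampling. In this section $C$ depends only on $d$ and $K$.

\begin{proof}[Proof of \eqref{e.main}]
Since $f\mapsto f_t$ is a contraction of $L^2(\P)$, we may truncate and recenter $f$. We thus assume that $f$ is bounded and non-zero. Let $A^+$ be the set of edges at distance at most $\log N$ from $A$, and set
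\[
M:=|A^+|\le CN(1+\log N)^d,\qquad Q:=M\,\E[f^2].
\]
We will show that
\begin{equation}\label{e.goal}
I_{2k}\le CQ\gamma_{2k}\qquad\forall\lambda\in(0,1/4].
\end{equation}
This suffices. For $t\ge4$ and $\lambda=1/t$,
\[
\E[f_t^2]=\int\ee^{-2tr}\nu(dr)\le C\int\frac{\nu(dr)}{(1+tr)^{2k}}=Ct^{-2k}I_{2k}\le CQt^{-d/2},
\]
while for $t\le4$ we use $\E[f_t^2]\le Q$.

\emph{Step 1: near and far terms.} For an edge $e$, let
\[
J_e:=\{x\in\Z^d:\ e\in A^++x\},\qquad \phi_e:=F\,\one_{\Z^d\setminus J_e}.
\]
Then $|J_e|\le M$, and $\phi_e$ does not depend on $\omega_e$. We apply Lemma \ref{l.es} to the centered variable $U=G^kF(0)$, with $U_x=G^k(0,x)F(x)$. By stationarity and Lemma \ref{l.basic}(a),
\[
\sum_x\E[U_x^2]=\E\Big[f^2\sum_xG^k(-x,0)^2\Big]=\E\big[f^2\,G^{2k}(0,0)\big]\le C\gamma_{2k}\E[f^2].
\]
Therefore
\begin{equation}\label{e.split}
I_{2k}\le CQ\gamma_{2k}+2\cR,\qquad \cR:=\sum_{e\in\mathbb B^d}\E\big[\Var_e\big(G^k\phi_e(0)\big)\big].
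\end{equation}
Let $\mathbb B_0$ be the set of the $d$ edges $\{0,\mathbf e_i\}$. Translating each edge back to $\mathbb B_0$ gives
\begin{equation}\label{e.R}
\cR=\sum_{e\in\mathbb B_0}\sum_{y\in\Z^d}\E\big[\Var_e\big(G^k\phi_e(y)\big)\big].
\end{equation}

\emph{Step 2: resampling.} Fix $e\in\mathbb B_0$ and write $\phi=\phi_e$, $J=J_e$. In the graph formed by $e$ and the high edges, let $S$ be the set of edges of the component of $e$. This set does not depend on $\omega_e$, and it is finite by Lemma \ref{l.resample}. Let $V$ be the set of its endpoints, and $\bar S$ the set of edges with at least one endpoint in $V$. All edges of $\bar S\setminus S$ are low.

Let $(\tilde\omega_b)$ be i.i.d.\ with law $\mu(\,\cdot\mid[1,K])$ and independent of $\omega$. Let $\omega'$ equal $\tilde\omega$ on $S$ and $\omega$ elsewhere. A prime indicates an object computed in the environment $\omega'$. Neither $\omega'$ nor $\phi$ depends on $\omega_e$, so
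\[
\sum_y\E\big[\Var_e\big(G^k\phi(y)\big)\big]\le\E\big[\|(G^k-G'^k)\phi\|_2^2\big].
\]
The operator $H'-H=\sum_{b\in S}(\omega'_b-\omega_b)\chi_b\otimes\chi_b$ has finite rank, and $G^k-G'^k=\sum_{j=1}^kG^j(H'-H)G'^{k+1-j}$. This identity between summable kernels can be applied to the bounded function $\phi$, giving
\begin{equation}\label{e.resolvent}
(G^k-G'^k)\phi=\sum_{j=1}^k\sum_{b\in S}(\omega'_b-\omega_b)\,\big(\nabla G'^{k+1-j}\phi\big)(b)\;G^j\chi_b .
\end{equation}
Define
\[
B_j:=\gamma_{2j-2}+\max_{b\in\bar S}\|G^j\chi_b\|_2^2,\qquad
T_n:=|S|^3\sum_{b\in S}\big|\nabla G'^n\phi(b)\big|^2 .
\]
Lemma \ref{l.current} states that $|\omega'_b-\omega_b|\,\|G^j\chi_b\|_2\le C|S|B_j^{1/2}$ for $b\in S$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{e.RBT}
\cR\le C\sum_{e\in\mathbb B_0}\sum_{j=1}^k\E[B_jT_{k+1-j}].
\end{equation}

\emph{Step 3: conclusion.} Lemmas \ref{l.basic}(a) and \ref{l.T} give
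\begin{equation}\label{e.BT}
B_j\le C\gamma_{2j},\qquad \E[T_n]\le C(I_{2n-1}+Q\gamma_{2n-1}).
\end{equation}
Consider first $j=k$. We have
\begin{equation}\label{e.top}
\gamma_1B_k\le C\gamma_{2k},\qquad \E[T_1]\le CQ\gamma_1 .
\end{equation}
For $d\ge3$ the first bound is part of \eqref{e.BT}, as $\gamma_1=1$. For $d\le2$ we have $k=1$, and it follows from Lemma \ref{l.dipole} because $\lambda\|G\chi_b\|_1\le2$. The second bound follows from \eqref{e.BT} and Lemma \ref{l.basic}(d). Hence $\E[B_kT_1]\le CQ\gamma_{2k}$.

Now let $j<k$, so that $B_j\le CL$. Put $u:=I_{2k}/Q$, which is finite since $\lambda>0$. As $I_0\le Q$, H\"older's inequality gives $I_n\le Q(1+u^{1-1/(2k)})$ for $n\le2k-1$. Using \eqref{e.gamma}, we get
\begin{equation}\label{e.lower}
\E[B_jT_{k+1-j}]\le CQL\big(u^{1-1/(2k)}+L\lambda^{1/2}\gamma_{2k}\big)\qquad(j<k).
\end{equation}
Inserting these bounds in \eqref{e.RBT} and \eqref{e.split} yields $u\le C\gamma_{2k}+CLu^{1-1/(2k)}$. By Young's inequality, $u\le C\gamma_{2k}+CL^{2k}\le C\gamma_{2k}$, which is \eqref{e.goal}.
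\end{proof}

It remains to prove the six lemmas quoted above. The first is the Efron--Stein inequality, up to a factor $2$, when all the $U_x$ vanish.

\begin{lem}\label{l.es}
Let $U$ and $U_x$, $x\in\Z^d$, belong to $L^2(\P)$. Let $J_e\subset\Z^d$, $e\in\mathbb B^d$, be deterministic sets with $|J_e|\le M$. Then
\[
\Var(U)\le2M\sum_x\E[U_x^2]+2\sum_e\E\Big[\Var_e\Big(U-\sum_{x\in J_e}U_x\Big)\Big].
\]
In particular, for deterministic $h\in\ell^1(\Z^d)$ and centered $f$ supported in $A$,
\begin{equation}\label{e.linear}
\E\Big[\Big(\sum_xh(x)F(x)\Big)^2\Big]\le2N\|h\|_2^2\,\E[f^2].
\end{equation}
\end{lem}

\begin{proof}
Enumerate the edges and reveal the conductances one by one. For $Z\in L^2(\P)$, let $\Delta_eZ$ be the increment of the Doob martingale of $Z$ when $\omega_e$ is revealed. Then $\Var(Z)=\sum_e\E[(\Delta_eZ)^2]$. By independence and Jensen's inequality, $\E[(\Delta_eZ)^2]\le\E[\Var_e(Z)]$. Now
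\[
(\Delta_eU)^2\le2M\sum_x(\Delta_eU_x)^2+2\Big(\Delta_e\Big(U-\sum_{x\in J_e}U_x\Big)\Big)^2 .
\]
Taking expectations and summing over $e$ proves the first claim. For \eqref{e.linear}, take $U_x=h(x)F(x)$ and $J_e=\{x:e\in A+x\}$. The conditional variances then vanish.
\end{proof}

\begin{lem}\label{l.basic}
For $1\le n\le 2k$, $x\in\Z^d$ and $b\in\mathbb B^d$, the following hold.
\begin{enumerate}
\item[(a)] $G^n(x,x)\le C\gamma_n$ and $\cE(G^n\delta_x)\le C\gamma_{2n-1}$.
\item[(b)] $\E\big[\sum_x(G^n\chi_b(x))^2\,g(\theta_x\omega)\big]\le C\gamma_{2n-1}\E[g]$ for every measurable $g\ge0$.
\item[(c)] $\E[(v\circ\theta_{\mathbf e_i}-v)^2]$, summed over $i$, is at most $\E[v\,\sH v]$ for every $v$ in the domain of $\sH$. In particular, $\E[|\nabla G^nF(b)|^2]\le I_{2n-1}$.
\item[(d)] $I_1\le CN\gamma_1\E[f^2]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\omega\ge1$, the form $\cE$ satisfies the Nash inequality of $\Z^d$. By \cite[Theorem 2.1]{CKS87} (see also \cite[Lemma 2.8]{BD10}),
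\begin{equation}\label{e.nash}
p_t(x,x)\le C(1+t)^{-d/2},
\end{equation}
with $C$ depending only on $d$. Inserting this in \eqref{e.kernel} gives the first bound, for every fixed $n$. The second follows from $\cE(G^n\delta_x)=\langle\delta_x,HG^{2n}\delta_x\rangle\le G^{2n-1}(x,x)$.

(b) By symmetry, $G^n\chi_b(x)=\nabla G^n\delta_x(b)$. By stationarity, the left side equals $\E[g\sum_x|\nabla G^n\delta_0(b-x)|^2]\le\E[g\,\cE(G^n\delta_0)]$, and we apply (a).

(c) Reversibility gives
\[
\frac1{2t}\,\E\Big[\sum_xp_t(0,x)(v\circ\theta_x-v)^2\Big]=\frac1t\,\E[v(v-v_t)].
\]
Let $t\to0$, and use Fatou's lemma together with $p_t(0,x)/t\to\omega_{\{0,x\}}\ge1$ for $|x|=1$. The last claim is the case $v=(\lambda+\sH)^{-n}f$.

(d) Let $\sH_0$ and $p^0_t$ correspond to unit conductances. By (c), $\E[v\,\sH_0v]\le\E[v\,\sH v]$. With $v=(\lambda+\sH)^{-1}f$,
\begin{align*}
I_1&=2\E[fv]-\E[v(\lambda+\sH)v]\le2\E[fv]-\E[v(\lambda+\sH_0)v]\\
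&\le\E[f(\lambda+\sH_0)^{-1}f]=\int_0^\infty\ee^{-\lambda t}\,\E\big[(\ee^{-t\sH_0/2}f)^2\big]\,dt .
\end{align*}
By \eqref{e.linear}, the last expectation is at most $2Np^0_t(0,0)\E[f^2]$. We conclude with \eqref{e.nash}.
\end{proof}

The next three lemmas use the notation of Step 2. The first of them replaces the moment assumption on $\mu$.

\begin{lem}\label{l.current}
For $b\in S$ and $1\le j\le k$, we have $|\omega'_b-\omega_b|\,\|G^j\chi_b\|_2\le C|S|B_j^{1/2}$.
\end{lem}

\begin{proof}
We claim that every $w:\Z^d\to\mathbb R$ satisfies
\begin{equation}\label{e.cut}
\omega_b|\nabla w(b)|\le K\sum_{c\in\bar S\setminus S}|\nabla w(c)|+\sum_{z\in V}|Hw(z)|.
\end{equation}
We may assume that $b=\{x,y\}$ with $w(x)>w(y)$. Let $W:=\{z\in V:w(z)\ge w(x)\}$. Then
\[
\sum_{z\in W}Hw(z)=\sum_{z\in W,\ z'\notin W,\ z'\sim z}\omega_{\{z,z'\}}(w(z)-w(z')).
\]
On the right, the terms with $z'\in V$ are non-negative, and one of them is $\omega_b|\nabla w(b)|$. The other terms come from edges of $\bar S\setminus S$, which are low. This proves \eqref{e.cut}.

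Apply \eqref{e.cut} to $w=G^j\delta_{z_0}$ and take the $\ell^2$ norm in $z_0$. By the symmetry of the kernels,
\[
\omega_b\|G^j\chi_b\|_2\le K\sum_{c\in\bar S\setminus S}\|G^j\chi_c\|_2+\sum_{z\in V}\|HG^j\delta_z\|_2 .
\]
The spectral theorem gives $\|HG^j\delta_z\|_2^2\le\|G^{j-1}\delta_z\|_2^2\le C\gamma_{2j-2}$. Since $|V|+|\bar S|\le C|S|$ and $\omega'_b\le K$, the lemma follows.
\end{proof}

\begin{lem}\label{l.resample}
We have $\P(|S|\ge n)\le C\ee^{-n}$, and the law of $\omega'$ is absolutely continuous with respect to $\P$. Moreover, for $0\le p\le4$ and non-negative measurable functions $(\Phi_b)_{b\in\mathbb B^d}$,
\[
\E\Big[|S|^p\sum_{b\in S}\Phi_b(\omega')\Big]\le C\sup_b\E[\Phi_b(\omega)].
\]
\end{lem}

\begin{proof}
If $|S|\ge n$, then some connected set of $n$ edges containing $e$ has all its other edges high. This has probability at most $(4d)^{2n}q^{n-1}\le C\ee^{-n}$.

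Fix a finite connected set $s\ni e$. Let $\omega^s$ equal $\tilde\omega$ on $s$ and $\omega$ elsewhere. Its law is $\P$ conditioned on the edges of $s$ being low, and it is independent of $(\omega_b)_{b\in s}$. On the event $\{S=s\}$, the edges of $s\setminus\{e\}$ are high and $\omega'=\omega^s$. Hence, for $\Phi\ge0$,
\[
\E[\one_{\{S=s\}}\Phi(\omega')]\le q^{|s|-1}\E[\Phi(\omega^s)]\le q^{|s|-1}(1-q)^{-|s|}\,\E[\Phi(\omega)].
\]
The two remaining claims follow by summing over $s$, since $\sum_nn^{5}(4d)^{2n}2^nq^{n-1}\le C$ by \eqref{e.q}.
\end{proof}

\begin{lem}\label{l.T}
For $1\le n\le k$, we have $\E[T_n]\le C(I_{2n-1}+Q\gamma_{2n-1})$.
\end{lem}

\begin{proof}
Let $Y:=\{x:(A+x)\cap S\ne\emptyset\}$. Then $|Y|\le N|S|$, and $F=F'$ outside $Y$. Thus
\begin{equation}\label{e.three}
\phi=F'-F'\one_{J\cup Y}+F\one_{Y\setminus J}.
\end{equation}
It is enough to bound $\E[T_n]$ with $\phi$ replaced by each of these three functions.

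The first contributes at most $CI_{2n-1}$, by Lemmas \ref{l.resample} and \ref{l.basic}(c). For the second, $|J\cup Y|\le2M|S|$, so that
\[
\big|\nabla G'^n(F'\one_{J\cup Y})(b)\big|^2\le2M|S|\sum_x(G'^n\chi_b(x))^2F'(x)^2 .
\]
By Lemmas \ref{l.resample} and \ref{l.basic}(b), it contributes at most $CQ\gamma_{2n-1}$.

For the third, we use $|\nabla G'^n\delta_x(b)|^2\le\cE'(G'^n\delta_x)\le C\gamma_{2n-1}$ and the Cauchy--Schwarz inequality. Its contribution is at most
\begin{equation}\label{e.third}
C\gamma_{2n-1}N\sum_{x\notin J}\E\big[F(x)^2\,|S|^5\,\one_{\{x\in Y\}}\big].
\end{equation}
Fix $x\notin J$. The distance $r_x$ from $e$ to $A+x$ is larger than $\log N$. Let $\mathcal F_x$ be generated by the conductances of $A+x$, so that $F(x)$ is $\mathcal F_x$-measurable. If $x\in Y$, consider a shortest path in $S$ from the endpoints of $e$ to those of $A+x$. It has at least $r_x$ edges, all of them high and none of them in $A+x$. Hence
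\[
\P(x\in Y\mid\mathcal F_x)\le2(2dq)^{r_x}\le2\ee^{-14r_x}.
\]
Next, let $\xi_z$ be the number of edges in the cluster of $z$ formed by the high edges outside $A+x$. These variables are independent of $\mathcal F_x$, and $\P(\xi_z\ge m)\le C\ee^{-m}$ as in Lemma \ref{l.resample}. We have $|S|\le N+1+\sum_z\xi_z$, where $z$ runs over the at most $2N+2$ endpoints of $(A+x)\cup\{e\}$. So $\E[|S|^{10}\mid\mathcal F_x]\le CN^{10}$, and the conditional Cauchy--Schwarz inequality gives
\[
\E\big[F(x)^2\,|S|^5\,\one_{\{x\in Y\}}\big]\le CN^5\ee^{-7r_x}\,\E[f^2].
\]
At most $CN(1+r)^d$ points $x$ satisfy $r_x=r$. The sum in \eqref{e.third} is therefore bounded by
\[
CN^6\,\E[f^2]\sum_{r>\log N}(1+r)^d\ee^{-7r}\le C\,\E[f^2].
\]
Since $N\le M$, this completes the proof.
\end{proof}

The last lemma uses no independence.

\begin{lem}\label{l.dipole}
For every edge $b$, we have $\|G\chi_b\|_\infty\le1$. If $d\le2$, then also
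\[
\gamma_1\big(1+\|G\chi_b\|_2^2\big)\le C\gamma_2\big(\lambda^{1/4}+\lambda\|G\chi_b\|_1\big).
\]
\end{lem}

\begin{proof}
Write $\chi_b=\delta_y-\delta_x$ and $v=G\chi_b$. The function $v$ is summable, non-zero, and has sum zero. For $h>0$ the set $\{v>h\}$ is finite. At a point $z$ where $v$ is maximal on a connected component of this set, $\chi_b(z)=\lambda v(z)+Hv(z)>0$, so $z=y$. Thus $\{v>h\}$ is either empty, or connected and containing $y$. The same holds for $\{v<-h\}$ and $x$. Letting $h\to0$, we see that $\{v>0\}$ and $\{v<0\}$ are connected, and that $v(y)=\max v>0>\min v=v(x)$. Since
\[
(v(y)-v(x))^2\le\cE(v)\le\langle v,\chi_b\rangle=v(y)-v(x),
\]
we obtain $\|v\|_\infty\le1$.

For $d=1$, the second claim follows from $\|v\|_2^2\le\|v\|_1$ and $\gamma_1=\lambda\gamma_2$.

For $d=2$, we have $\gamma_1=L$ and $\gamma_2=\lambda^{-1}$, so it suffices to show that
\begin{equation}\label{e.planar}
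\|v\|_2^2\le C\lambda^{-1/2}+32L^{-1}\|v\|_1 .
\end{equation}
Let $R:=\lfloor\lambda^{-1/4}\rfloor$ and $\Lambda:=\{z:|z-x|_\infty\le R\}$. If $\Lambda$ contains $\{v>0\}$ or $\{v<0\}$, then $\|v\|_2^2\le\|v\|_1\le2|\Lambda|$ because $v$ has sum zero, and \eqref{e.planar} holds.

Otherwise, suppose that $v(z)>h>0$ for some $z\notin\Lambda$, and let $w:=\min(v_+,h)$. There is a path from $y$ to $\Lambda^c$ on which $w=h$, and a path from $x$ to $\Lambda^c$ on which $w=0$. For $1\le r\le R$, both paths meet the set $\{|\cdot-x|_\infty=r\}$, which is a cycle of $8r$ edges. By the Cauchy--Schwarz inequality, this cycle contributes at least $h^2/(8r)$ to $\cE(w)$. On the other hand, $w$ is a non-decreasing $1$-Lipschitz function of $v$. Hence
\[
\frac{h^2L}{32}\le\sum_{r=1}^R\frac{h^2}{8r}\le\cE(w)\le\cE(w,v)=\langle w,\chi_b\rangle-\lambda\langle w,v\rangle\le h .
\]
So $v\le32/L$ outside $\Lambda$, and the same argument applies to $-v$. Splitting $\|v\|_2^2$ between $\Lambda$ and $\Lambda^c$ gives \eqref{e.planar}.
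\end{proof}

\section{Exact asymptotics: proof of Theorem \ref{t.asymp}}\label{s.asymp}

The point is that the term $\cR$ in \eqref{e.split} is of lower order, and that in the remaining term the kernel can be replaced by its homogenized version. In this section constants may also depend on $\mu$ and $f$. A bar indicates that all conductances equal $\bar a$.

\begin{proof}[Proof of Theorem \ref{t.asymp}]
For a fixed $A$, the linear maps $f\mapsto t^{d/4}f_t$ and $f\mapsto t^{d/4}\bar f_t$ on centered functions supported in $A$ are bounded in $L^2(\P)$ uniformly in $t$, by \eqref{e.main} and \eqref{e.linear}. Also, $\sigma^2$ is continuous on this space. All three statements therefore pass to $L^2$ limits, and we may assume that $f$ is bounded.

\emph{Step 1: $\cR=o(\gamma_{2k})$ as $\lambda\to0$.} We return to \eqref{e.RBT}. The terms with $j<k$ are $o(\gamma_{2k})$ by \eqref{e.lower}, \eqref{e.goal} and \eqref{e.gamma}. It remains to show that $\E[B_kT_1]=o(\gamma_{2k})$.

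Suppose that $d\ge3$. By Lemma \ref{l.basic}(b), $\E[\|G^k\chi_b\|_2^2]\le C\gamma_{2k-1}=o(\gamma_{2k})$ for each $b$. As $\bar S$ is finite and does not depend on $\lambda$, the bounded variable $B_k/\gamma_{2k}$ tends to $0$ in probability. It is thus enough to dominate $T_1$ by a variable that converges in $L^1$ as $\lambda\to0$. By \eqref{e.three}, $\|\phi-F'\|_1\le C|S|$. Since $\|G'\chi_b\|_\infty\le1$,
\[
T_1\le2T^*+C|S|^6,\qquad T^*:=|S|^3\sum_{b\in S}|\nabla G'_\lambda F'(b)|^2 .
\]
Lemma \ref{l.basic}(d) and monotone convergence give $\int r^{-1}\nu(dr)<\infty$. By Lemmas \ref{l.resample} and \ref{l.basic}(c),
\[
\E\Big[|S|^3\sum_{b\in S}\big|\nabla(G'_{\lambda_1}-G'_{\lambda_2})F'(b)\big|^2\Big]
\le C\int r\Big(\frac1{\lambda_1+r}-\frac1{\lambda_2+r}\Big)^2\nu(dr).
\]
The right side tends to $0$ as $\lambda_1,\lambda_2\to0$, by dominated convergence. Hence $T^*$ converges in $L^1$, as required.

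Suppose now that $d\le2$, so that $k=1$. Let $\rho:=\lambda^{-1/8}$, and let $\mathcal G$ be the intersection of $\{|S|+1\le\rho\}$ with the event of Lemma \ref{l.tv}. Then $\P(\mathcal G^c)\le C\ee^{-\rho}$. On $\mathcal G$, Lemmas \ref{l.dipole} and \ref{l.tv} give $\gamma_1B_1\le CL^{-1/2}\gamma_2$. By \eqref{e.top},
\[
\E[B_1T_1\one_{\mathcal G}]\le CL^{-1/2}\gamma_2=o(\gamma_2).
\]
On $\mathcal G^c$ we use the crude bound $B_1T_1\le C\gamma_2\lambda^{-2}|S|^4$. The Cauchy--Schwarz inequality gives $\E[B_1T_1\one_{\mathcal G^c}]\le C\gamma_2\lambda^{-2}\ee^{-\rho/2}=o(\gamma_2)$.

\emph{Step 2: comparison of resolvents.} Apply Lemma \ref{l.es}, with the sets $J_e$ of Section \ref{s.bound}, to
\[
U=G^kF(0)-\bar G^kF(0),\qquad U_x=\big(G^k(0,x)-\bar G^k(0,x)\big)F(x).
\]
Since $\bar G^k\phi_e(0)$ does not depend on $\omega_e$, the conditional variances again add up to $\cR$. Thus
\[
\E[U^2]\le C\,\E\big[\|G^k\delta_0-\bar G^k\delta_0\|_2^2\big]+2\cR .
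\]
By Lemma \ref{l.llt}, the bounded function $\varepsilon(t):=\E[\|p_t(0,\cdot)-\bar p_t(0,\cdot)\|_2^2]^{1/2}$ is $o(t^{-d/4})$. By \eqref{e.kernel}, Minkowski's inequality and $k>d/4$,
\[
\E\big[\|G^k\delta_0-\bar G^k\delta_0\|_2^2\big]^{1/2}\le\int_0^\infty t^{k-1}\ee^{-\lambda t}\varepsilon(t)\,dt=o(\lambda^{d/4-k}).
\]
Together with Step 1, this shows that
\begin{equation}\label{e.rescomp}
\big\|(\lambda+\sH)^{-k}f-(\lambda+\bar\sH)^{-k}f\big\|_{L^2(\P)}=o(\lambda^{d/4-k}).
\end{equation}

\emph{Step 3: from resolvents to the semigroup.} Let $\mathcal C$ be the space of continuous functions $\varphi$ on $[0,\infty)$ such that $(1+r)^k\varphi(r)$ has a finite limit at infinity, with the norm $\|\varphi\|_*:=\sup_r(1+r)^k|\varphi(r)|$. By the spectral theorem, \eqref{e.goal} and \eqref{e.linear},
\[
t^{d/4}\big(\|\varphi(t\sH)f\|_{L^2(\P)}+\|\varphi(t\bar\sH)f\|_{L^2(\P)}\big)\le C\|\varphi\|_*\qquad(t\ge4).
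\]
Hence the functions $\varphi$ for which $t^{d/4}\|\varphi(t\sH)f-\varphi(t\bar\sH)f\|_{L^2(\P)}\to0$ form a closed subspace $\mathcal C_0$ of $\mathcal C$. By \eqref{e.rescomp} with $\lambda=s/t$, it contains $(s+r)^{-k}$ for every $s>0$. This element of $\mathcal C$ depends smoothly on $s$. Differentiating at $s=1$, we find that $\mathcal C_0$ contains $(1+r)^{-k-n}$ for every $n\ge0$. The Weierstrass theorem in the variable $(1+r)^{-1}\in[0,1]$ then gives $\mathcal C_0=\mathcal C$. The choice $\varphi(r)=\ee^{-r}$ proves \eqref{e.approx}.

\emph{Step 4: variance and Gaussian limit.} By \eqref{e.approx}, we may replace $f_t$ by $\bar f_t$. We have $\E[\bar f_t^2]=\sum_x\bar p_{2t}(0,x)\E[F(0)F(x)]$. Only finitely many $x$ contribute, and $t^{d/2}\bar p_{2t}(0,x)\to(8\pi\bar a)^{-d/2}$ for each of them. This proves \eqref{e.limit}.

The field $F$ is bounded and has a finite range of dependence. So the joint cumulant of $F(x_1),\dots,F(x_n)$ is bounded, and it vanishes unless all $|x_i-x_1|\le C_n$. By the arithmetic--geometric mean inequality, the $n$-th cumulant of $t^{d/4}\bar f_t$ is at most
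\[
C_n\,t^{nd/4}\sum_x\bar p_t(0,x)^n\le C_n\,t^{-(n-2)d/4}
\]
in absolute value. This tends to $0$ for $n\ge3$, and the method of moments completes the proof.
\end{proof}

Two lemmas were used above. The first is a local limit theorem in $\ell^2$. For $d\ge2$, a pointwise version is proved in \cite{BD10}.

\begin{lem}\label{l.llt}
As $t\to\infty$, we have $t^{d/2}\,\E\big[\|p_t(0,\cdot)-\bar p_t(0,\cdot)\|_2^2\big]\to0$.
\end{lem}

\begin{proof}
We first recall why \eqref{e.clt} holds for $d=1$. Define $\Psi$ by $\Psi(0)=0$ and $\nabla\Psi(b)=1/\omega_b$. Then $\Psi(X_t)$ is a martingale with jumps at most $1$ and bracket $\int_0^t\sum_{b\ni X_s}\omega_b^{-1}ds$. By ergodicity of the environment process, the bracket is asymptotic to $2t\,\E[1/\omega_b]$. Since $\Psi(x)/x\to\E[1/\omega_b]$, the martingale central limit theorem gives \eqref{e.clt} with $\bar a=1/\E[1/\omega_b]$.

In any dimension, let $\psi_t$ and $\bar\psi_t$ be the characteristic functions of $X_t/\sqrt t$ under $p_t(0,\cdot)$ and $\bar p_t(0,\cdot)$. Let $D_t:=\sqrt t\,[-\pi,\pi]^d$. By Plancherel's identity,
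\[
t^{d/2}\|p_t(0,\cdot)-\bar p_t(0,\cdot)\|_2^2=(2\pi)^{-d}\int_{D_t}|\psi_t-\bar\psi_t|^2 .
\]
The integrand is bounded and tends to $0$ pointwise, by \eqref{e.clt}. Moreover, $\cE(p_t(0,\cdot))=\langle\delta_0,H\ee^{-2tH}\delta_0\rangle\le t^{-1}p_t(0,0)$. Using $\omega\ge1$ and \eqref{e.nash}, we get
\[
\int_{D_t}|\zeta|^2|\psi_t(\zeta)|^2d\zeta\le Ct^{d/2+1}\cE(p_t(0,\cdot))\le C,
\]
and the same holds for $\bar\psi_t$. So the region $|\zeta|>R$ contributes at most $CR^{-2}$, and the integral tends to $0$ almost surely. It is bounded by a constant thanks to \eqref{e.nash}, so its expectation tends to $0$ too.
\end{proof}

The second lemma uses a cutoff built from a first passage distance, a device taken from \cite{BD10}.

\begin{lem}\label{l.tv}
Let $d\le2$ and $\rho=\lambda^{-1/8}\ge4$. There is an event of probability at least $1-C\ee^{-\rho}$ on which $\lambda\|G\chi_b\|_1\le CL^{-1/2}$ for all edges $b$ with both endpoints in $\{|z|\le\rho\}$.
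\end{lem}

\begin{proof}
Consider the event that, for all $n\ge\rho$, every self-avoiding path of length $n$ from $0$ has at least $n/2$ low edges. Its complement has probability at most $\sum_{n\ge\rho}(2d)^n2^nq^{n/2}\le C\ee^{-\rho}$. Let $D(z)$ be the smallest number of low edges on a path from $0$ to $z$. Then $D(z)\le|z|$, and on our event $D(z)\ge|z|/2$ whenever $|z|\ge\rho$. Also, $\nabla D$ vanishes on high edges and $|\nabla D|\le1$. Set
\[
\eta(z):=\min\Big\{1,\Big(2-\frac{\log D(z)}{\log\rho}\Big)_+\Big\},
\]
with $\eta(z)=1$ if $D(z)=0$. Then $\eta=1$ on $\{|z|\le\rho\}$ and $\eta=0$ on $\{|z|\ge2\rho^2\}$. The gradient of $\eta$ vanishes on high edges, and $|\nabla\eta(c)|\le C/((1+|z|)\log\rho)$ for every edge $c\ni z$. Since $d\le2$,
\[
\cE(\eta)\le\frac{CK}{\log\rho},\qquad\|\eta\|_2^2\le C\rho^4=C\lambda^{-1/2}.
\]
Let $g$ be the sign of $G\chi_b$ and $w:=\lambda Gg$. Then $|w|\le1$, $|Hw|=\lambda|g-w|\le2\lambda$ and $\nabla w(b)=\lambda\|G\chi_b\|_1$. Summation by parts gives
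\[
\cE(\eta w)=\sum_z\eta(z)^2w(z)Hw(z)+\sum_{c=\{z,z'\}}\omega_c\,w(z)w(z')\,|\nabla\eta(c)|^2 .
\]
As $\eta=1$ at both endpoints of $b$, we conclude that
\[
\big(\lambda\|G\chi_b\|_1\big)^2\le\cE(\eta w)\le2\lambda\|\eta\|_2^2+\cE(\eta)\le C/L.\qedhere
\]
\end{proof}

\section{Additional remarks}\label{s.rem}

\subsection{Removing the logarithm}

We finish the proof of Theorem \ref{t.bound}. Section \ref{s.bound} gives $\E[f_t^2]\le C|A^+|\,\E[f^2]\,t^{-d/2}$, and $|A^+|\le CN$ for a cube. This is case (i).

In the other two cases we repeat Section \ref{s.bound} with $A^+$ replaced by $A$, so that $M=N$. The enlargement of $A$ was used only to bound the third term of \eqref{e.three}.

In case (ii), take $Q:=N\|f\|_{L^\infty}^2$. For that third term, write
\[
\big|\nabla G'^n(F\one_{Y\setminus J})(b)\big|^2\le N|S|\,\|f\|_{L^\infty}^2\,\|G'^n\chi_b\|_2^2 .
\]
By Lemma \ref{l.resample} and Lemma \ref{l.basic}(b) with $g=1$, its contribution to $\E[T_n]$ is at most $CQ\gamma_{2n-1}$. The rest of the proof is unchanged.

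In case (iii), take $Q:=N\E[f^2]$ and resample only $S:=\{e\}$. The law of $\omega'$ then has density at most $2$ with respect to $\P$, so Lemma \ref{l.resample} still holds. Moreover $Y=J$, so the third term of \eqref{e.three} vanishes and Lemma \ref{l.T} holds as well. In \eqref{e.resolvent} we use $|\omega'_e-\omega_e|\le K\omega_e$ in place of Lemma \ref{l.current}. This gives \eqref{e.RBT} with $\omega_e^2B_j$ in place of $B_j$. The bounds on $B_j$ in Step 3 are deterministic, and $\omega_e$ is independent of $T_n$. Step 3 therefore goes through with an extra factor $\E[\omega_e^2]$ in the estimate of $\cR$.

\subsection{Optimality}\label{s.opt}

Suppose that $\mu$ is not a Dirac mass. Choose a bounded function $g$ with $\int g\,d\mu=0$ and $\int g^2d\mu=1$. Let $f:=\sum_{b\in A}g(\omega_b)$, where $A$ consists of $N$ parallel edges. Then $\E[f^2]=N$ and $\sigma^2(f)=N^2$, so \eqref{e.limit} gives
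\[
\E[f_t^2]\sim(8\pi\bar a)^{-d/2}\,N\,\frac{\E[f^2]}{t^{d/2}}\qquad(t\to\infty).
\]
Hence, for every such $\mu$, neither $t^{-d/2}$ nor $N$ can be replaced in \eqref{e.main} by a quantity of smaller order. We do not know whether the logarithm can be removed for all $\mu$ and all shapes of $A$.

By \eqref{e.limit}, a centered local function relaxes faster than $t^{-d/2}$ if and only if $\sigma^2(f)=0$. For such functions, which include those in divergence form, we obtain only $o(t^{-d/2})$. We do not prove that the rate $t^{-d/2-1}$ of \cite{GNO15} for functions in divergence form extends to arbitrary upper tails.

\end{document}
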